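\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title[A short proof of the classification for $N=3$]{Woronowicz construction
for functions on permutations. \\ A short proof of the classification for $N=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kula's classification of the compact
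quantum groups which the Woronowicz construction associates with nowhere-zero
functions on $S_3$. The arrays fixed by the fundamental corepresentation form a
vector space, on which a weighted cyclic rotation acts. Unless the fundamental
corepresentation has a $1\times1$ block, the defining array can be read off from
its decomposition into eigenvectors of this rotation. The block case reduces to
three $2\times2$ matrix equations.
\end{abstract}
\maketitle

\section{Introduction}

The Woronowicz construction \cite{woronowicz88} turns a nondegenerate array $E$
of $N^N$ complex numbers into a compact quantum group, by imposing on a unitary
$N\times N$ matrix $u$ a determinant condition twisted by $E$. The best known
examples come from arrays supported on permutations. Woronowicz obtained
$SU_q(N)$ in this way, and Wysocza\'nski \cite{wysoczanski04} obtained $U_q(2)$
from a function on $S_3$.

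Kula \cite{kula} determined all the quantum groups which arise from nowhere-zero
functions on $S_3$. They are the two-dimensional torus and the members of three
families, $U_q(2)$, $A_{p,k,m}(3)$ and $SU_{p,m}(3)$. Her proof, the only one
known to us, first derives commutation relations between the generators. It then
distinguishes three cases, according to the values of certain characteristic
constants. In two of them it shows that some generators are normal partial
isometries, finds invariant subspaces, and analyses the irreducible
representations of the C$^*$-algebra. Related classifications by Ohn \cite{ohn}
and by Neshveyev and Yamashita \cite{ny} assume the representation theory of
$SL(3)$ or $SU(n)$, a hypothesis which is not available here.

The purpose of this paper is to prove Kula's theorem (Theorem \ref{thm_main})
by elementary matrix algebra. Together with $E$ we consider the space $V$ of
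\emph{all} arrays supported on permutations which satisfy the twisted
determinant condition for the same matrix $u$. This space is stable under a
rotation $\rho$ of order three, and unitarity of $u$ constrains the scalar
products of its elements (Lemma \ref{lem_key}). If $u$ has no $1\times1$ block,
the constraint forces eigenvectors of $\rho$ in $V$ with different eigenvalues to
have disjoint supports. Hence either $E$ is an eigenvector, or its even and odd
parts are, and solving the eigenvalue equations gives $A_{p,k,m}(3)$ and
$SU_{p,m}(3)$. The characteristic constants, the commutation relations for these
two families, partial isometries and representations of the C$^*$-algebra are
not needed.

Several ingredients are due to others. The rotation of invariant tensors is a
standard form of Frobenius reciprocity, used for instance by Ng and Schauenburg
\cite{ns} to define higher Frobenius--Schur indicators. Its eigenvectors are
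twisted cyclic forms in the sense of Dubois-Violette \cite{dv}, see also
\cite{bdv}, and a cube root of unity is likewise one of the invariants in
\cite{ohn}. The case $F=E$ of identity \eqref{eq_XY} goes back to
\cite{woronowicz88}. The constants $M_n$ and $p_n$, the relation $u^tM\bar u=M$
and Corollary \ref{cor_split}(b) appear in \cite[Section 3]{kula}. Proposition
\ref{prop_blocks} is \cite[Theorem 7.1]{kula}, and we prove it by a matrix version
of the computation given there. The equations solved in Section \ref{ssec_one}
are equivalent to those of \cite[Lemma 8.5]{kula}. The new step is to work with
the whole space $V$ and to decompose $E$ in it (Lemma \ref{lem_eigen}). No result
of \cite{kula} is assumed.

\medskip
Section \ref{sec_prelim} contains the construction and the statement of the
theorem. The space $V$ and the rotation are studied in Section
\ref{sec_invariant}, and the three families are defined in Section
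\ref{sec_def}. Section \ref{sec_blocks} treats the case of a $1\times 1$ block.
Section \ref{sec_class} treats the remaining case and completes the proof.

Indices run over $\{1,2,3\}$ and are added modulo $3$. We write
$\C^*=\C\setminus\{0\}$ and $\zeta=e^{2\pi \mathrm{i}/3}$. For a matrix
$x=[x_{ij}]$ over a C$^*$-algebra we put $x^t=[x_{ji}]$, $\bar x=[x_{ij}^*]$ and
$x^*=[x_{ji}^*]$.

\section{General theory}
\label{sec_prelim}

Let $E=[E_{ijl}]_{i,j,l=1}^3$ be a complex array satisfying the
\emph{permutation condition}
\begin{equation}\tag{P}\label{P}
E_{ijl}\neq0 \quad\Longleftrightarrow\quad (i,j,l)\in S_3 .
\end{equation}
Let $\A$ be the universal unital C$^*$-algebra generated by the entries of a
matrix $u=[u_{ij}]_{i,j=1}^3$ subject to the unitarity condition
\begin{equation}\tag{U}\label{U}
u^*u=uu^*=I
\end{equation}
and the twisted determinant condition
\begin{equation}\tag{TD}\label{TD}
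\sum_{i,j,l}E_{ijl}\,u_{\alpha i}u_{\beta j}u_{\gamma l}
=E_{\alpha\beta\gamma}1 \qquad (\alpha,\beta,\gamma=1,2,3).
\end{equation}
By \cite[Theorem 1.4]{woronowicz88}, $\G=(\A,u)$ is a compact matrix quantum group
with comultiplication $\Delta(u_{ij})=\sum_n u_{in}\otimes u_{nj}$. This fact only
gives meaning to the statement below; the proof uses nothing but \eqref{P},
\eqref{U} and \eqref{TD}.

\begin{defi}[\cite{kula}]
The pair $\G=(\A,u)$ is the \emph{PW-quantum group of dimension $3$} related to
$E$.
\end{defi}

Two quantum groups are isomorphic if there is a $*$-isomorphism between their
algebras which preserves $\Delta$. Any $*$-isomorphism which matches the
fundamental matrices $u$ has this property.

\begin{thm}[Classification Theorem, {\cite[Theorem 2.3]{kula}}]\label{thm_main}
A compact quantum group is isomorphic to a PW-quantum group of dimension $3$ if
and only if it is isomorphic to one of the following:
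\begin{enumerate}
\item the two-dimensional torus $C(\T^2)$;
\item $U_q(2)$ with $q\in\C^*$ (Definition \ref{def_u});
\item $A_{p,k,m}(3)$ with $p\in\C^*$ and $k,m\in\{0,1,2\}$ (Definition
\ref{def_sa});
\item $SU_{p,m}(3)$ with $p\in\C^*$ and $m\in\{0,1,2\}$ (Definition
\ref{def_sa}).
\end{enumerate}
\end{thm}

\begin{rem}\label{rem_relabel}
The relations \eqref{U} and \eqref{TD} are unchanged if $E$ is multiplied by a
non-zero scalar. They are also unchanged by the \emph{cyclic relabelling} which
replaces $E_{ijl}$ with $E_{i+1,j+1,l+1}$ and $u_{ij}$ with $u_{i+1,j+1}$. Neither
operation affects the isomorphism class of $\G$.
\end{rem}

\begin{rem}\label{rem_notation}
Let $W$ be the six-dimensional space of arrays $F=[F_{ijl}]$ which vanish outside
$S_3$. They are allowed to vanish at some permutations too. We denote the even
and the odd entries of $F\in W$ by
$$F_n^+=F_{n,n+1,n-1},\qquad F_n^-=F_{n,n-1,n+1},$$
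and we list them in the order
$$F=(F_1^+,F_2^+,F_3^+;\;F_1^-,F_2^-,F_3^-)
=(F_{123},F_{231},F_{312};\;F_{132},F_{213},F_{321}).$$
Cyclic relabelling replaces $F_n^\pm$ with $F_{n+1}^\pm$.
\end{rem}

\section{Invariant arrays of PW-quantum groups}
\label{sec_invariant}

From now on $\G=(\A,u)$ is the PW-quantum group related to $E$. Let $V$ be the
subspace of those $F\in W$ for which \eqref{TD} holds in $\A$ with $F$ in place of
$E$. In particular $E\in V$. For $F,G\in W$ put
$$\langle F,G\rangle_n=\sum_{i,j}\overline{F_{nij}}\,G_{nij}
=\overline{F_n^+}G_n^++\overline{F_n^-}G_n^- ,
\qquad M_n=\langle E,E\rangle_n>0,$$
and let $M=\operatorname{diag}(M_1,M_2,M_3)$. Define the \emph{rotation}
$\rho\colon W\to W$ by $(\rho F)_{nij}=M_nF_{ijn}$, that is,
\begin{equation}\label{eq_rho}
(\rho F)_n^\pm=M_nF_{n\pm1}^\pm .
\end{equation}
Clearly $\rho^3=M_1M_2M_3\cdot\mathrm{id}$.

\begin{lemma}\label{lem_key}
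Let $F,G\in V$.
\begin{enumerate}
\item[(a)] The array $\rho F$ belongs to $V$.
\item[(b)] If $u_{ij}\neq0$, then
$\langle F,G\rangle_i/M_i=\langle F,G\rangle_j/M_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $9\times9$ matrix $w=(u\otimes I)(I\otimes u)$ is unitary and has entries
$w_{(\alpha,\beta),(i,j)}=u_{\alpha i}u_{\beta j}$. With any $F\in W$ we associate
two scalar $9\times3$ matrices,
$$(X_F)_{(i,j),n}=F_{nij},\qquad (Y_F)_{(i,j),n}=F_{ijn}.$$
Condition \eqref{TD} for $F$ can be written as $wY_Fu^t=Y_F$, and also as
$u(wX_F)^t=X_F^t$. The latter is equivalent to $(wX_F)^t=u^*X_F^t$. As $X_F$ is
scalar, transposing gives
\begin{equation}\label{eq_XY}
F\in V\quad\Longleftrightarrow\quad wY_Fu^t=Y_F
\quad\Longleftrightarrow\quad wX_F=X_F\bar u .
\end{equation}
Let $F,G\in V$ and $D=X_F^*X_G$. Two entries of a permutation determine the third,
so $D$ is diagonal, with entries $\langle F,G\rangle_n$. By \eqref{eq_XY},
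\begin{equation}\label{eq_D}
u^tD\bar u=(X_F\bar u)^*(X_G\bar u)=X_F^*w^*wX_G=D .
\end{equation}
In particular, for $F=G=E$ we get $u^tM\bar u=M$.

(a) We have $X_{\rho F}=Y_FM$, hence
$$wX_{\rho F}=wY_FM=wY_Fu^tM\bar u=Y_FM\bar u=X_{\rho F}\bar u ,$$
and $\rho F\in V$ by \eqref{eq_XY}.

(b) The matrix $u^t$ has the right inverse $M\bar uM^{-1}$. It also has a left
inverse, because $(Y_E^*wY_E)u^t=Y_E^*Y_E$ is a diagonal scalar matrix with
positive diagonal entries. The two inverses coincide, so
$\bar uM^{-1}u^t=M^{-1}$. Multiplying \eqref{eq_D} by $M^{-1}u^t$ on the right, we
see that $u^t$ commutes with the diagonal matrix $DM^{-1}$. This is (b).
\end{proof}

We say that $u$ \emph{splits at $n$} if $u_{nj}=u_{jn}=0$ for both $j\neq n$, and
that $u$ \emph{splits} if this happens for some $n$. We also put
$$p_n=\frac{\langle E,\rho E\rangle_n}{M_n}
=\overline{E_n^+}E_{n+1}^++\overline{E_n^-}E_{n-1}^- .$$

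\begin{cor}\label{cor_split}
\leavevmode
\begin{enumerate}
\item[(a)] If $u$ does not split, then for any $F,G\in V$ there is $\kappa\in\C$
such that $\langle F,G\rangle_n=\kappa M_n$ for $n=1,2,3$.
\item[(b)] If $p_1\notin\{p_2,p_3\}$, then $u$ splits at $1$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Join distinct indices $i,j$ by an edge when $u_{ij}\neq0$ or $u_{ji}\neq0$.
This graph has three vertices and none of them is isolated, so it is connected.
Now use Lemma \ref{lem_key}(b).

(b) Apply Lemma \ref{lem_key}(b) to $F=E$ and $G=\rho E$.
\end{proof}

\section{The quantum groups $U_q(2)$, $A_{p,k,m}(3)$ and $SU_{p,m}(3)$}
\label{sec_def}

We recall the definitions from \cite[Section 6]{kula}. For $U_q(2)$ see also
\cite{wysoczanski04,zhang_zhao}.

\begin{defi}\label{def_u}
For $q\in\C^*$, the algebra of $U_q(2)$ is the universal unital C$^*$-algebra with
generators $a,c,v$ and relations
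\begin{gather}
vv^*=v^*v=1,\qquad av=va,\qquad q\,cv=\bar q\,vc, \tag{R1}\label{R1}\\
ac=\bar q\,ca,\quad ac^*=q\,c^*a,\quad cc^*=c^*c,\quad
a^*a+c^*c=1=aa^*+|q|^2c^*c . \tag{R2}\label{R2}
\end{gather}
Its fundamental matrix is
$$\begin{pmatrix} v&0&0\\ 0&a&-q\,c^*v^*\\ 0&c&a^*v^*\end{pmatrix}.$$
\end{defi}

The minus sign is missing from the matrix printed in \cite[Definition 6.1]{kula}.
It is needed for unitarity, and it is the sign obtained in the proof of
\cite[Theorem 7.1]{kula}.

\begin{defi}\label{def_sa}
Let $p\in\C^*$ and $k,m\in\{0,1,2\}$. The quantum groups $A_{p,k,m}(3)$ and
$SU_{p,m}(3)$ are the PW-quantum groups related to the following arrays, written
as in Remark \ref{rem_notation}:
\begin{align*}
A_{p,k,m}(3):&\qquad (1,\ \zeta^m,\ \zeta^{-m};\ \ p,\ p\zeta^{k},\ p\zeta^{-k}),\\
SU_{p,m}(3):&\qquad (1,\ |p|^2\zeta^m,\ |p|^2\zeta^{-m};\ \ p,\ p\zeta^{-m},\
|p|^2p\zeta^{m}).
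\end{align*}
\end{defi}

\section{Decomposition into two blocks}
\label{sec_blocks}

\begin{prop}\label{prop_blocks}
Suppose that $u$ splits at $1$, and put
$$\mu_1=\frac{E_{132}}{E_{123}},\qquad \mu_2=\frac{E_{312}}{E_{213}},\qquad
\mu_3=\frac{E_{321}}{E_{231}} .$$
If $\mu_1=\bar\mu_2=\mu_3$, then $\G\cong U_q(2)$ with $q=-\mu_1$. Otherwise
$\G\cong C(\T^2)$.
\end{prop}

\begin{proof}
Write $u=v\oplus z$, where
$z=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The relations
$u_{1j}=u_{j1}=0$ for $j=2,3$ already hold in $\A$, so they may be added to its
presentation. Thus $\A$ is the universal C$^*$-algebra generated by $v,a,b,c,d$
subject to \eqref{U} and \eqref{TD} for $v\oplus z$. We shall replace these
relations with equivalent ones.

Condition \eqref{U} says that $v$ and $z$ are unitary. Both sides of \eqref{TD}
vanish unless exactly one of $\alpha,\beta,\gamma$ equals $1$. Grouped by the
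position of this $1$, the remaining equations read
$$vzJ_1z^t=J_1,\qquad zvJ_2z^t=J_2,\qquad zJ_3z^tv=J_3,
\qquad\text{where } J_s=\begin{pmatrix}0&1\\ \mu_s&0\end{pmatrix}.$$
Given \eqref{U}, they are equivalent to $z^t=K_1v^*=v^*K_2=K_3v^*$, where
$$z^t=\begin{pmatrix}a&c\\ b&d\end{pmatrix},\qquad
K_s=J_s^{-1}z^*J_s=\begin{pmatrix}d^*&\mu_s^{-1}b^*\\ \mu_sc^*&a^*\end{pmatrix}.$$
Compare the entries, and take adjoints of the equations in the first row. It
follows that, given \eqref{U}, condition \eqref{TD} is equivalent to
\begin{equation}\label{eq_bd}
d=a^*v^*=v^*a^*,\qquad
b=\nu\,c^*v^*=\bar\nu\,v^*c^*\quad\text{for each }\nu\in\{\mu_1,\bar\mu_2,\mu_3\}.
\end{equation}

If $\mu_1,\bar\mu_2,\mu_3$ are not all equal, the second part of \eqref{eq_bd}
is equivalent to $b=c=0$. The remaining relations say exactly that $v$ and $a$ are
commuting unitaries and $u=\operatorname{diag}(v,a,a^*v^*)$. Hence
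$\G\cong C(\T^2)$.

If all three numbers equal $-q$, then \eqref{eq_bd} and the unitarity of $v$ say
exactly that \eqref{R1} holds and that $u$ is the matrix of Definition
\ref{def_u}. Substituting \eqref{eq_bd} into $zz^*$ and $z^*z$, we get
$$zz^*=\begin{pmatrix}aa^*+|q|^2c^*c&ac^*-q\,c^*a\\ \cdot&a^*a+cc^*\end{pmatrix},
\qquad
z^*z=\begin{pmatrix}a^*a+c^*c&(ac-\bar q\,ca)^*v^*\\ \cdot&aa^*+|q|^2cc^*
\end{pmatrix},$$
where the omitted entries are determined by self-adjointness. So $z$ is unitary
if and only if \eqref{R2} holds, and $\G\cong U_q(2)$.
\end{proof}

\section{Classification result}
\label{sec_class}

In Lemma \ref{lem_eigen} and in Sections \ref{ssec_two} and \ref{ssec_one} we
assume that $u$ does not split. We also rescale $E$ so that
$$M_1M_2M_3=1,\qquad\text{and thus}\qquad \rho^3=\mathrm{id}.$$
Write $E=E^{\ev}+E^{\odd}$, where the two arrays are supported on the even and on
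the odd permutations respectively.

\begin{lemma}\label{lem_eigen}
One of the following holds:
\begin{enumerate}
\item[(1)] $E^{\ev}$ and $E^{\odd}$ belong to $V$ and are eigenvectors of $\rho$;
\item[(2)] $E$ is an eigenvector of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho V\subset V$ and $\rho^3=\mathrm{id}$, the array $E$ is a sum of
eigenvectors of $\rho$ which lie in $V$ and whose eigenvalues are distinct cube
roots of unity. We claim that any two of these summands, $F$ and $G$, have
disjoint supports.

Let $\lambda\ne\lambda'$ be their eigenvalues, so that $\theta=\bar\lambda\lambda'$
is not real. Put $h_n^\pm=\overline{F_n^\pm}G_n^\pm$. By \eqref{eq_rho} we have
$M_n^2h_{n\pm1}^\pm=\theta h_n^\pm$. Together with Corollary \ref{cor_split}(a),
this gives $\kappa\in\C$ such that
\begin{equation}\label{eq_h}
h_n^++h_n^-=\kappa M_n,\qquad h_{n+1}^++h_{n-1}^-=\theta\kappa M_n^{-1}
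\qquad(n=1,2,3).
\end{equation}
The two left-hand sides have the same sum over $n$, so
$\kappa\sum_nM_n=\theta\kappa\sum_nM_n^{-1}$. As $\theta$ is not real, $\kappa=0$.
Now \eqref{eq_h} yields $h_{n+1}^+=-h_{n-1}^-=h_{n-1}^+$, so $h_n^+$ does not
depend on $n$. Hence $(M_n^2-\theta)h_n^+=0$, and $h_n^+=h_n^-=0$. This proves the
claim.

By \eqref{eq_rho}, the three even entries of an eigenvector are either all zero
or all non-zero, and the same is true of its odd entries. So exactly one summand
has non-zero even entries, and exactly one has non-zero odd entries. If these
summands are different, we are in case (1). If they coincide, we are in case (2).
\end{proof}

\subsection{Case (1): the even and odd parts are eigenvectors}
\label{ssec_two}

Denote the eigenvalues by $\zeta^m$ and $\zeta^{-k}$, with $k,m\in\{0,1,2\}$, so
that
\begin{equation}\label{eq_two}
M_nE_{n+1}^+=\zeta^mE_n^+,\qquad M_nE_{n-1}^-=\zeta^{-k}E_n^- .
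\end{equation}
Corollary \ref{cor_split}(a) with $F=G=E^{\ev}$ gives $|E_n^+|^2=\kappa M_n$, where
$\kappa>0$. Taking squared moduli in the first equation of \eqref{eq_two}, we find
that $M_nM_{n+1}=1$ for all $n$. Since $M_1M_2M_3=1$, every $M_n$ equals $1$. With
$p=E_1^-/E_1^+$, equations \eqref{eq_two} now give
$$E=E_1^+\cdot(1,\ \zeta^m,\ \zeta^{-m};\ \ p,\ p\zeta^k,\ p\zeta^{-k}).$$
Therefore $\G\cong A_{p,k,m}(3)$.

\subsection{Case (2): the array $E$ is an eigenvector}
\label{ssec_one}

Here, for some $m\in\{0,1,2\}$,
\begin{equation}\label{eq_one}
M_nE_{n\pm1}^\pm=\zeta^mE_n^\pm .
\end{equation}
Put $t_n=|E_n^-/E_n^+|$. From $M_n=|E_n^+|^2+|E_n^-|^2$ and \eqref{eq_one} we get
$$t_n+\frac1{t_n}=\frac{M_n}{|E_n^+E_n^-|}
=\frac1{|E_{n+1}^+E_n^-|}=\frac1{|E_n^+E_{n-1}^-|}.$$
The last expression is the preceding one with $n-1$ in place of $n$. So
$t_n+t_n^{-1}$ does not depend on $n$, and any two of $t_1,t_2,t_3$ are equal or
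reciprocal. In particular two of them coincide. After a cyclic relabelling, which
preserves \eqref{eq_one}, we may assume that
$$t_1=t_3=|p|,\qquad t_2\in\{|p|,|p|^{-1}\},\qquad\text{where } p=E_1^-/E_1^+ .$$
Equations \eqref{eq_one} also give $t_{n+1}/t_n=M_nM_{n+1}$, that is,
$M_{n-1}=t_n/t_{n+1}$. Hence
$$(M_1,M_2,M_3)=(\tau^{-1},1,\tau),\qquad\text{where } \tau=t_1/t_2\in\{1,|p|^2\}.$$
Inserting these values into \eqref{eq_one} for $n=1,2$, we obtain
$$E=E_1^+\cdot(1,\ \tau\zeta^m,\ \tau\zeta^{-m};\ \ p,\ p\zeta^{-m},\ \tau p\zeta^m).$$
If $\tau=|p|^2$, then $\G\cong SU_{p,m}(3)$. If $\tau=1$, then
$\G\cong A_{p,k,m}(3)$ with $k\equiv-m \pmod 3$.

\subsection{Proof of Theorem \ref{thm_main}}

Let $\G$ be a PW-quantum group of dimension $3$. If $u$ splits, then after a
cyclic relabelling it splits at $1$, and $\G$ is isomorphic to $C(\T^2)$ or
$U_q(2)$ by Proposition \ref{prop_blocks}. If $u$ does not split, then $\G$ is
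isomorphic to $A_{p,k,m}(3)$ or $SU_{p,m}(3)$ by Lemma \ref{lem_eigen} and the two
cases above.

Conversely, $A_{p,k,m}(3)$ and $SU_{p,m}(3)$ are PW-quantum groups by definition.
For the other two items on the list, take the following arrays, where $q\in\C^*$:
$$\begin{array}{c|c|c}
E & (p_1,p_2,p_3) & (\mu_1,\bar\mu_2,\mu_3)\\ \hline
\rule{0pt}{2.6ex}(1,1,1;\ 1,2,1) & (2,3,3) & (1,\tfrac12,1)\\[2pt]
(1,-1,|q|^2;\ -q,-q,q) & (-1-|q|^2,0,0) & (-q,-q,-q)
\end{array}$$
In both cases $u$ splits at $1$ by Corollary \ref{cor_split}(b). By Proposition
\ref{prop_blocks}, the first array gives $C(\T^2)$ and the second gives $U_q(2)$.
\qed

\section{Final remarks}

As in \cite{kula}, the theorem does not assert that the members of the list are
pairwise non-isomorphic. We have not revisited the separate question, studied in
\cite[Section 6]{kula}, of which members have a noncommutative algebra.

Lemma \ref{lem_key} holds for every $N$ with the same proof, once $w$ is taken to
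be the $(N-1)$-st tensor power of $u$. It may therefore be useful for the
classification problem in higher dimensions posed in \cite[Section 9]{kula}.
Lemma \ref{lem_eigen}, on the other hand, relies on the fact that the cyclic shift
has only two orbits on $S_3$. On $S_N$ it has $(N-1)!$ orbits.

\begin{thebibliography}{9}

\bibitem{bdv} J.~Bichon, M.~Dubois-Violette, \emph{The quantum group of a
preregular multilinear form}, Lett. Math. Phys. \textbf{103} (2013), 455--468.

\bibitem{dv} M.~Dubois-Violette, \emph{Multilinear forms and graded algebras},
arXiv:math/0604279.

\bibitem{kula} A.~Kula, \emph{Woronowicz construction of compact quantum groups
for functions on permutations. Classification result for $N=3$}, arXiv:1401.7143
(2014). Numbered references are to this version.

\bibitem{ny} S.~Neshveyev, M.~Yamashita, \emph{Classification of non-Kac compact
quantum groups of $\mathrm{SU}(n)$ type}, arXiv:1405.6574.

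\bibitem{ns} S.-H.~Ng, P.~Schauenburg, \emph{Higher Frobenius--Schur indicators
for pivotal categories}, arXiv:math/0503167.

\bibitem{ohn} C.~Ohn, \emph{Quantum $SL(3,\C)$'s with classical representation
theory}, arXiv:q-alg/9711005; and \emph{Quantum $SL(3,\C)$'s: the missing case},
arXiv:math/0210244.

\bibitem{woronowicz88} S.~L.~Woronowicz, \emph{Tannaka--Krein duality for compact
matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. \textbf{93} (1988),
35--76.

\bibitem{wysoczanski04} J.~Wysocza\'nski, \emph{Twisted product structure and
representation theory of the quantum group $U_q(2)$}, Rep. Math. Phys.
\textbf{54} (2004), 327--347.

\bibitem{zhang_zhao} X.~Zhang, E.~Y.~Zhao, \emph{The compact quantum group
$U_q(2)$ (I)}, Linear Algebra Appl. \textbf{408} (2005), 244--258.

\end{thebibliography}

\end{document}
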